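\documentclass[twoside,11pt]{amsart}

\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{amsmath}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathbb F}
\newcommand{\B}{\mathcal B}

\title[On One-Sided Primitivity]{On One-Sided Primitivity for Banach Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a separable unital Banach algebra which is left primitive but not right primitive. This settles the Banach algebra version of a question that Bergman answered for rings in 1964. The example is a Beurling algebra on a countable monoid with zero, whose weight grows exponentially with length. We deduce that there is a norm-closed algebra of Hilbert space operators, generated by two operators, with the same property. We also show that the asymmetry is caused by the weight: once the exponential factor is removed, the algebra is primitive on both sides.
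\end{abstract}

\maketitle

\section{Introduction}

This article compares the maximal left ideals of a Banach algebra with its maximal right ideals. We shall see that a Banach algebra can have a faithful simple module on one side and none on the other, and that for a convolution algebra this can depend on the choice of weight. Our main tool is a weight that is exponential in a length function.

Let us first recall the problem. An algebra is \textit{left primitive} if it has a faithful simple left module, and \textit{right primitive} if it has a faithful simple right module. The Jacobson radical is the same whether it is defined by left modules or by right modules, and Jacobson asked whether primitivity has the same symmetry. For rings it does not. The first counterexample is due to Bergman \cite{Be}, and others were found by Jategaonkar \cite{J}. Primitive algebras are equally basic to the structure theory of Banach algebras (see \cite{BD, D, P} for background), where the corresponding question is an old one.

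\begin{question} \label{Q}
Is every left primitive Banach algebra also right primitive?
\end{question}

The answer is positive for commutative algebras. It is positive for algebras with an involution, such as C*-algebras and group algebras, and for algebras with a minimal one-sided ideal, such as the algebra $\B(E)$ of bounded operators on a Banach space $E$. As far as we know the general case has remained open. The ring-theoretic examples give little guidance. Bergman's ring, for instance, is a countable ring of skew polynomials, and arguments based on degree do not survive the passage to a completion.

Our approach comes from White's work on maximal left ideals of Beurling algebras. The idea behind \cite[Lemmas 3.5 and 3.6]{W2}, which builds on \cite{W1}, is that a weight of the form $2^{|t|}$ allows one to divide by $\delta_e - \delta_y$ with control of the norm, because the cost of a telescoping sum is a geometric series. White uses this to show that certain left ideals are finitely generated. We use division in the presence of an exponential weight to show that certain pairs of elements generate the whole algebra as a right ideal. Our first result answers Question \ref{Q} in the negative.

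\begin{theorem} \label{A}
There are a countable monoid with zero $S \cup \{0\}$ and a weight $\omega$ on $S$ such that the separable unital Banach algebra $A = \ell^1(S, \omega)$ is left primitive but not right primitive. More precisely, $A$ has non-zero closed ideals $I_1 \supset I_2 \supset \cdots$, and:
\begin{enumerate}
\item[\rm (i)] $A$ has a faithful simple left module;
\item[\rm (ii)] each simple right $A$-module is annihilated by $I_k$ for some $k \in \N$.
\end{enumerate}
\end{theorem}

The monoid acts on sequences of non-negative integers. An element of \textit{level} $k$ reads the first $k-1$ entries, overwrites them, and increases the $k$th entry. Increasing an entry acts as a backward shift in left modules and as a forward shift in right modules, and only the first of these has eigenvectors. The difficulty is that in a Banach algebra a small perturbation of a forward shift may well have an eigenvector. We exclude this by a division estimate (Lemma \ref{div}), in which the divisor $\delta_e - \delta_y$ of \cite{W2} is replaced by $1-b$, and the bound is uniform over a ball of elements $b$. For such divisors the analytic Fredholm theorem takes the place of telescoping.

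Although no C*-algebra can be a counterexample, a non-self-adjoint operator algebra can. The number of generators in our second result is the least possible, since singly generated algebras are commutative.

\begin{theorem} \label{B}
There are two bounded operators on a separable Hilbert space such that the norm-closed algebra that they generate is unital and left primitive, but is not right primitive.
\end{theorem}

The weight in Theorem \ref{A} is the product of a factor $W_k$, which depends only on the level, and a factor that grows exponentially with length. It is shown in \cite{W1} that the augmentation ideal of an infinite group is never finitely generated in the absence of a weight. Our last result shows that the exponential factor cannot be omitted here either.

\begin{theorem} \label{C}
Let $1 \leq W_1 \leq W_2 \leq \cdots$ be arbitrary, and let $\omega_0$ be the weight on $S$ that takes the value $W_k$ on every element of level $k$. Then $\ell^1(S, \omega_0)$ is both left primitive and right primitive.
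\end{theorem}

We mention that White \cite{W3} has recently used Beurling algebras to exhibit a different failure of left--right symmetry, concerning the radicals of the two Arens products.

\section{Notation and Terminology}

All algebras are complex, and an \textit{ideal} is two-sided unless we say otherwise. Modules over unital algebras are unital. A module is \textit{simple} if it is non-zero and has no submodules other than $\{0\}$ and itself; this is a purely algebraic condition. For a maximal left ideal $L$ of a unital algebra $A$, the annihilator of $A/L$ is the largest ideal contained in $L$. Thus $A$ is left primitive exactly when some maximal left ideal contains no non-zero ideal, and similarly on the right. In a unital Banach algebra the closure of a proper one-sided ideal is proper, so the annihilator of a simple module is closed.

We write $\N = \{1, 2, \ldots\}$ and $\N_0 = \N \cup \{0\}$. For a finite or infinite sequence $p$ in $\N_0$, we write $|p|$ for the sum of its entries. The set $\N_0^0$ consists of the empty sequence, and a string of zeros whose length is clear from the context is written $\mathbf 0$.

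Let $X = \N_0^{\N}$. Given $k \in \N$, $i \in \N_0^{k-1}$ and $j \in \N_0^k$, let $[i,j]$ be the injective partial map on $X$ whose domain is the set of sequences beginning with $i$, and which is given there by
$$x \cdot [i,j] = (j_1, \ldots, j_{k-1}, \, x_k + j_k, \, x_{k+1}, x_{k+2}, \ldots).$$
The map determines $k$, $i$ and $j$. Its \textit{length} is $|[i,j]| = |i| + |j|$. Let $T$ be the set of all these maps. It contains the identity map, which we denote by $1$. We compose partial maps from left to right, and denote the empty map by $0$.

Let $s = [i,j]$ and $t = [i',j']$, where $j \in \N_0^k$ and $j' \in \N_0^l$. If $k \geq l$, then $st = 0$ unless $j$ begins with $i'$, in which case
$$st = [\, i, \, (j'_1, \ldots, j'_{l-1}, \, j_l + j'_l, \, j_{l+1}, \ldots, j_k) \,].$$
If $k < l$, then $st = 0$ unless $i'$ begins with $(j_1, \ldots, j_{k-1})$ and $i'_k \geq j_k$, in which case
$$st = [\, (i_1, \ldots, i_{k-1}, \, i'_k - j_k, \, i'_{k+1}, \ldots, i'_{l-1}), \, j' \,].$$
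Hence $T \cup \{0\}$ is a monoid, and $|st| \leq |s| + |t|$ whenever $st \neq 0$. We set
$$S_0 = \{1\}, \qquad S_k = \{ [i,j] : i \in \N_0^{k-1}, \ j \in \N_0^k, \ j_k \geq 1 \} \quad (k \in \N), \qquad S = \bigcup_{k=0}^\infty S_k,$$
and we say that the elements of $S_k$ have \textit{level} $k$. The formulae above show that
$$S_k S_l \subset S_{\max\{k,l\}} \cup \{0\}.$$
For fixed $k$, the number of elements of $S_k$ of length at most $n$ is bounded by a polynomial in $n$.

We regard $\ell^1(T)$ as a Banach algebra under convolution, identifying each $s \in T$ with its point mass and the empty map with the zero vector. A \textit{weight} on $S$ is a function $\gamma \colon S \to [1, \infty)$ with $\gamma(1) = 1$ and with $\gamma(st) \leq \gamma(s)\gamma(t)$ whenever $st \neq 0$. The associated \textit{Beurling algebra} is the unital Banach algebra
$$\ell^1(S, \gamma) = \Big\{ a = \sum_{s \in S} a(s) s \; : \; \|a\|_\gamma = \sum_{s \in S} |a(s)| \gamma(s) < \infty \Big\}.$$
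It is a subalgebra of $\ell^1(T)$, and all products below may be computed in the latter. For $k \in \N$ we write $I_k$ for the closed ideal of $\ell^1(S,\gamma)$ consisting of the elements supported on $\bigcup_{l \geq k} S_l$.

Given numbers $1 \leq W_1 \leq W_2 \leq \cdots$, we define $\omega(1) = \omega_0(1) = 1$ and
\begin{equation} \label{weights}
\omega(s) = W_k \, 2^{|s| + \sqrt{|s|}/k}, \qquad \omega_0(s) = W_k \qquad (s \in S_k, \ k \in \N).
\end{equation}
The term $\sqrt{|s|}/k$ is needed only for Theorem \ref{B}. Since length and the square root are subadditive, we have
\begin{equation} \label{sub}
\omega(st) \leq \frac{\omega(s)\omega(t)}{W_{\min\{k,l\}}} \qquad (s \in S_k, \ t \in S_l, \ st \neq 0, \ k,l \in \N),
\end{equation}
and the same is true of $\omega_0$. In particular both functions are weights.

We shall also use some elements of $T$ that lie outside $S$. For $k \in \N$ and $p, q \in \N_0^k$, let $e_{p,q} = [p,(q,0)]$. This is the map that replaces an initial segment $p$ by $q$. We record how it multiplies with an element $s \in S$.
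\begin{enumerate}
\item[(a)] Suppose that $s = [i,j]$ has level greater than $k$. Then $e_{p,q}s = 0$ unless $i$ begins with $q$, in which case $e_{p,q}s$ is obtained from $s$ by changing this initial segment of $i$ to $p$. Likewise $se_{p,q} = 0$ unless $j$ begins with $p$, in which case $se_{p,q}$ is obtained by changing this initial segment of $j$ to $q$. A non-zero product lies in $S$ and has the same level as $s$.
\item[(b)] Suppose that $s$ has level at most $k$. Then $s$ involves only the first $k$ entries of a sequence, and so induces an injective partial map $p \mapsto p \cdot s$ on $\N_0^k$. We have $se_{q,\mathbf 0} = e_{p, \mathbf 0}$ if $p \cdot s = q$, and $se_{q, \mathbf 0} = 0$ if $q$ is not in the range of this map.
\end{enumerate}
The operations in (a) change the length by at most $|p|+|q|$. Hence, for either of the weights in \eqref{weights}, multiplication by $e_{p,q}$ on either side maps $I_{k+1}$ boundedly into itself. The maps $a \mapsto e_{\mathbf 0,p}a$ and $a \mapsto ae_{q, \mathbf 0}$ do not increase lengths, and so are contractions on $I_{k+1}$.

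\section{The Proofs}

We start with the part of the argument that is common to the two weights. In the first three results the sequence $(W_k)$ is arbitrary, and $\gamma$ is either $\omega$ or $\omega_0$.

\begin{lemma} \label{ideals}
Every non-zero closed ideal of $\ell^1(S, \gamma)$ contains $I_k$ for some $k \in \N$.
\end{lemma}

\begin{proof}
Let $J$ be such an ideal, and take $a \in J \setminus \{0\}$. Let $s_0$ be an element of least level, say $k_0$, in the support of $a$. We may suppose that $a(s_0) = 1$. Choose $k > k_0$ so large that the restriction $a'$ of $a$ to the levels greater than $k$ satisfies $\|a'\|_\gamma < 1$. Choose $p, q \in \N_0^k$ with $p \cdot s_0 = q$.

We claim that $s_0$ is the only element $s$ of level at most $k$ in the support of $a$ for which $p \cdot s = q$. Indeed, $p$ and $q$ agree beyond their first $k_0$ entries, whereas an element of level $l \geq 1$ strictly increases the $l$th entry. Thus $s$ has level $k_0$, and an element of a given level is determined by its effect on one point of its domain.

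Write $e = e_{\mathbf 0, \mathbf 0}$, where $\mathbf 0 \in \N_0^k$. By the claim and (b),
$$e_{\mathbf 0,p} \, a \, e_{q, \mathbf 0} = e + y, \qquad \text{where } y = e_{\mathbf 0,p} \, a' e_{q, \mathbf 0} \in I_{k+1}.$$
We have $y = eye$ and $\|y\|_\gamma < 1$. Hence $y' = \sum_{n=1}^\infty (-y)^n$ belongs to $I_{k+1}$, and $(e+y)(e+y') = e$. Let $t = [\mathbf 0, (\mathbf 0,1)] \in S_{k+1}$. Then
$$t^2 = tet = \big(te_{\mathbf 0,p}\big) \, a \, \big( e_{q, \mathbf 0}(e+y')t \big).$$
Both bracketed factors lie in $I_{k+1}$, and so $t^2 \in J$. Finally, any $[i,j]$ of level $l \geq k+2$ factorises in $S$ as
$$[i,j] = [(i_1, \ldots, i_k), (\mathbf 0,1)] \; t^2 \; [(\mathbf 0, \, i_{k+1}+3, \, i_{k+2}, \ldots, i_{l-1}), j].$$
As $J$ is closed, it contains $I_{k+2}$.
\end{proof}

The next lemma is an instance of the usual comaximality test for primitivity, as used for example by Formanek \cite{F}.

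\begin{lemma} \label{test}
Suppose that some left $\ell^1(S, \gamma)$-module contains a vector $\xi \neq 0$ such that, for each $k \in \N$, there exists $c_k \in I_k$ with $c_k \cdot \xi = \xi$. Then $\ell^1(S,\gamma)$ is left primitive. The same holds with `right' in place of `left'.
\end{lemma}

\begin{proof}
The annihilator of $\xi$ is a proper left ideal, so it lies in a maximal left ideal $L$. Since $1 - c_k \in L$, we have $c_k \notin L$ for every $k$. The largest ideal contained in $L$ is therefore a closed ideal that contains no $I_k$, and it is zero by Lemma \ref{ideals}. The proof for right modules is the same.
\end{proof}

\begin{proposition} \label{left}
The Banach algebra $\ell^1(S, \gamma)$ is left primitive.
\end{proposition}

\begin{proof}
For $s \in S$ and $F \in \ell^\infty(X)$, let $(s \cdot F)(x)$ be $F(x \cdot s)$ if $x$ is in the domain of $s$, and $0$ otherwise. This is a left action by contractions, so it makes $\ell^\infty(X)$ a left $\ell^1(S, \gamma)$-module. Let $\xi(x) = 4^{-|x|}$, interpreted as $0$ when $|x| = \infty$, and set
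$$c_k = \sum_{i \in \N_0^{k-1}} 4^{1-|i|} \, [i, (\mathbf 0, 1)] \qquad (k \in \N).$$
By \eqref{weights} the series converges in $\ell^1(S, \gamma)$, and so $c_k \in I_k$. A given $x \in X$ lies in the domain of exactly one of the maps $[i,(\mathbf 0,1)]$ in this sum, and the entries of its image add up to $|x| - |i| + 1$. Hence $c_k \cdot \xi = \xi$, and Lemma \ref{test} applies.
\end{proof}

We come now to the division estimate, which does not involve the numbers $W_k$. Fix $k \in \N_0$. Let $B_k$ be the space of all sums $b = \sum b(s)s$ over $s \in S_1 \cup \cdots \cup S_k$ for which
$$\|b\|_{\exp} = \sum_s |b(s)| 2^{|s|} < \infty.$$
Thus $B_0 = \{0\}$. For a function $f \colon \N_0^k \to \C$ we similarly write $\|f\|_{\exp} = \sum_p |f(p)| 2^{|p|}$. When $f$ is bounded and $s$ has level at most $k$, we define
$$(f \cdot s)(q) = \begin{cases} f(p) & \text{if } q = p \cdot s, \\ 0 & \text{if } q \text{ is not in the range of } s, \end{cases}$$
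and we set $f \cdot b = \sum_s b(s) \, f \cdot s$ for $b \in B_k$.

Given $r = (r_1, \ldots, r_k) \in (1,2)^k$, let $H_r$ be the Hilbert space of functions on $\N_0^k$ with norm
$$\|f\|_r = \Big( \sum_{p \in \N_0^k} |f(p)|^2 \, r_1^{2p_1} \cdots r_k^{2p_k} \Big)^{1/2}.$$
When $k = 0$ this space is $\C$. An element $[i,j]$ acts injectively and increases the $n$th entry by at most $j_n$. For $k \geq 1$ and $\rho = \max_n r_n$ we therefore have
\begin{equation} \label{norms}
\|f\|_\infty \leq \|f\|_r \leq \|f\|_{\exp} \qquad \text{and} \qquad \|f \cdot s\|_r \leq \rho^{|s|} \|f\|_r .
\end{equation}
In particular every $b \in B_k$ acts boundedly on every $H_r$.

We shall use the analytic Fredholm theorem \cite[Theorem VI.14]{RS} in the following form. Let $K$ be a holomorphic function from an open disc to the compact operators on a Hilbert space, and suppose that $1 - K(z)$ is invertible for some $z$. Then the set of points at which $1-K(z)$ is not invertible has no accumulation point in the disc.

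\begin{lemma} \label{below}
Let $k \in \N_0$ and $b \in B_k$. Then there exists $r \in (1,2)^k$ such that the operator $f \mapsto f - f \cdot b$ is bounded below on $H_r$.
\end{lemma}

\begin{proof}
We use induction on $k$. When $k = 0$ the operator is the identity. Suppose that $k \geq 1$, and let $b' \in B_{k-1}$ be the restriction of $b$ to the levels less than $k$. By induction there exists $r' \in (1,2)^{k-1}$ such that the operator $R \colon f \mapsto f - f \cdot b'$ is bounded below on $H = H_{r'}$. Since $H$ is a Hilbert space, there exists $L \in \B(H)$ with $LR = 1$.

For $s = [i,j] \in S_k$, let $P_s \in \B(H)$ be the rank-one operator that sends the point mass at $i$ to the point mass at $(j_1, \ldots, j_{k-1})$, and annihilates all other point masses. Then $\|P_s\| \leq 2^{|s| - j_k}$. Hence the series
$$K(z) = \sum_{s = [i,j] \in S_k} b(s) \, z^{j_k} P_s$$
converges in norm, uniformly for $|z| < 2$, to a holomorphic function whose values are compact operators. Since $j_k \geq 1$ in every term, $K(0) = 0$. The analytic Fredholm theorem shows that $1 - LK(z)$ is invertible for all but countably many $z$ in the disc. Choose $r_k \in (1,2)$ so that it is invertible at every point of the circle $|z| = r_k$, and let $M$ be the maximum of $\|(1 - LK(z))^{-1}L\|$ on this circle. As $L(R - K(z)) = 1 - LK(z)$, we obtain
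\begin{equation} \label{circle}
\|v\| \leq M \|(R - K(z))v\| \qquad (v \in H, \ |z| = r_k).
\end{equation}

Set $r = (r', r_k)$. By Parseval's identity, the map that sends $f \in H_r$ to
$$\widehat f(z) = \sum_{n=0}^\infty f(\,\cdot\,, n) z^n$$
is an isometry into the space of square-integrable $H$-valued functions on the circle $|z| = r_k$, with normalised arc length. The element $b'$ does not involve the $k$th entry, while $s = [i,j] \in S_k$ acts by $P_s$ on the first $k-1$ entries and shifts the last entry by $j_k$. The transform of $f - f \cdot b$ is therefore $(R - K(z)) \widehat f(z)$. Now \eqref{circle} gives $\|f\|_r \leq M\|f - f \cdot b\|_r$.
\end{proof}

The exponential weight left us room to choose the radii in the last proof. We now use it a second time, to make the estimate uniform.

\begin{lemma} \label{div}
For each $k \in \N$ there is a constant $C_k > 0$ such that
$$\|f\|_\infty \leq C_k \|f - f \cdot b\|_{\exp}$$
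for every $b \in B_k$ with $\|b\|_{\exp} \leq k$ and every $f \colon \N_0^k \to \C$ with $\|f\|_{\exp} < \infty$.
\end{lemma}

\begin{proof}
The set $\mathcal K = \{ b \in B_k : \|b\|_{\exp} \leq k \}$ is compact in the topology of pointwise convergence. Fix $r \in (1,2)^k$, and let $\rho = \max_n r_n < 2$. By \eqref{norms}, for $b, b' \in \mathcal K$ and $N \in \N$, the norm of $b - b'$ as an operator on $H_r$ is at most
$$2^N \sum_{|s| \leq N} |b(s) - b'(s)| + 2k (\rho/2)^N .$$
The sum has finitely many terms. It follows that the action defines a norm-continuous map from $\mathcal K$ to $\B(H_r)$. Consequently, for $n \in \N$, the set
$$U(r,n) = \Big\{ b \in \mathcal K : \inf_{\|f\|_r = 1} \|f - f \cdot b\|_r > 1/n \Big\}$$
is open in $\mathcal K$. By Lemma \ref{below} these sets cover $\mathcal K$ as $r$ and $n$ vary. Take a finite subcover, and let $C_k$ be the largest value of $n$ that occurs in it.

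Given $b$ and $f$ as in the statement, choose a member $U(r,n)$ of the subcover that contains $b$. Then $f \in H_r$, and by \eqref{norms}
$$\|f\|_\infty \leq \|f\|_r \leq C_k \|f - f \cdot b\|_r \leq C_k \|f - f \cdot b\|_{\exp},$$
as required.
\end{proof}

We can now specify our example. Choose $1 \leq W_1 \leq W_2 \leq \cdots$ so that
\begin{equation} \label{choice}
W_{k+1} \geq 2kC_k \qquad \text{and} \qquad W_k \geq 2^k \sum_{s \in S_k} 2^{-\sqrt{|s|}/(k^2+k)} \qquad (k \in \N).
\end{equation}
The sums are finite because each $S_k$ has polynomial growth. Only the first condition is needed for Theorem \ref{A}. Let $\omega$ be given by \eqref{weights}, and let $A = \ell^1(S, \omega)$.

\begin{proposition} \label{right}
Let $k \in \N$, let $a \in I_1$ with $\|a\|_\omega \leq k$, and let $c \in I_{k+1}$ be arbitrary. Then
$$(1-a)A + (1-c)A = A.$$
\end{proposition}

\begin{proof}
It is enough to show that this right ideal is dense. Let $\varphi$ be a bounded linear functional on $A$ that annihilates it, so that
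\begin{equation} \label{fix}
\varphi(x) = \varphi(ax) = \varphi(cx) \qquad (x \in A).
\end{equation}
Let $\mu$ be the norm of the restriction of $\varphi$ to $I_{k+1}$. This is the supremum of $|\varphi(s)|/\omega(s)$ over all $s \in S$ of level greater than $k$. We shall prove that $\mu = 0$. Since $cA \subset I_{k+1}$, it will then follow from \eqref{fix} that $\varphi = 0$.

Fix $y \in S$ of level greater than $k$. We claim that
\begin{equation} \label{gain}
\sum_{q \in \N_0^k} 2^{|q|} \, |\varphi(d e_{q, \mathbf 0} y)| \leq \frac{\mu \, \|d\|_\omega \, \omega(y)}{W_{k+1}} \qquad (d \in I_{k+1}).
\end{equation}
By the triangle inequality, it suffices to check this when $d$ is an element $s \in S$ of level greater than $k$. By (a) there is exactly one $q$ for which $se_{q, \mathbf 0} \neq 0$. For this $q$, the product $se_{q, \mathbf 0}$ has the same level as $s$ and has length $|s| - |q|$, so that $\omega(se_{q, \mathbf 0}) \leq 2^{-|q|} \omega(s)$. The claim now follows by applying \eqref{sub} to $se_{q, \mathbf 0}$ and $y$.

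Define
$$f(p) = \varphi(e_{p, \mathbf 0} y) \qquad (p \in \N_0^k).$$
By \eqref{fix} we have $f(p) = \varphi(ce_{p, \mathbf 0}y)$, and so \eqref{gain} with $d = c$ shows that $\|f\|_{\exp} < \infty$.

Next write $a = b + d$, where $b$ is supported on $S_1 \cup \cdots \cup S_k$ and $d \in I_{k+1}$. Then $\|b\|_{\exp} \leq k$ and $\|d\|_\omega \leq k$. By (b) we have $\varphi(be_{q, \mathbf 0}y) = (f \cdot b)(q)$, and therefore \eqref{fix} gives
$$(f - f \cdot b)(q) = \varphi(de_{q, \mathbf 0}y) \qquad (q \in \N_0^k).$$
Combining Lemma \ref{div} with \eqref{gain} and \eqref{choice}, we find that
\begin{equation} \label{half}
|\varphi(e_{p, \mathbf 0}y)| \leq C_k \|f - f \cdot b\|_{\exp} \leq \frac{kC_k}{W_{k+1}} \, \mu \, \omega(y) \leq \frac{\mu}{2} \, \omega(y) \qquad (p \in \N_0^k).
\end{equation}

Finally, let $s = [i,j] \in S$ have level greater than $k$. Put $p = (i_1, \ldots, i_k)$ and $y = e_{\mathbf 0,p}s$. Then $s = e_{p, \mathbf 0}y$ and $\omega(y) \leq \omega(s)$, so \eqref{half} shows that $|\varphi(s)| \leq \mu \, \omega(s)/2$. Hence $\mu \leq \mu/2$, and $\mu = 0$.
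\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
(i) This is Proposition \ref{left}.

(ii) Let $M$ be a simple right $A$-module, and suppose that no $I_k$ annihilates $M$. Take $m \in M \setminus \{0\}$. For each $k$ we have $m \cdot I_k = m \cdot AI_k = M \cdot I_k$. This is a non-zero submodule, and so it equals $M$. In particular there exists $a \in I_1$ with $m \cdot a = m$. Choose an integer $k \geq \|a\|_\omega$, and then choose $c \in I_{k+1}$ with $m \cdot c = m$. The vector $m$ is annihilated by $(1-a)A + (1-c)A$, which contains $1$ by Proposition \ref{right}. This contradicts the fact that $m \neq 0$.

Since each $I_k$ is non-zero, it follows that $A$ is not right primitive.
\end{proof}

Our next goal is Theorem \ref{B}. Blecher's theorem \cite{Bl} (see also \cite[Chapter 5]{BL}) implies the following. Suppose that a Banach algebra carries an operator space structure for which there is a constant $C$ with
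\begin{equation} \label{cb}
\Big\| \Big( \sum_{l=1}^n x_{il} y_{lj} \Big)_{i,j} \Big\| \leq C \, \|(x_{ij})\| \, \|(y_{ij})\|
\end{equation}
for all $n \in \N$ and all $n \times n$ matrices $(x_{ij})$ and $(y_{ij})$ over the algebra. Then it is isomorphic, as a Banach algebra, to a closed subalgebra of $\B(H)$ for some Hilbert space $H$. The idea of the next proof, which is to dominate $\omega(st)/\omega(s)\omega(t)$ by functions of one variable, goes back to Varopoulos, and was applied to Beurling algebras on groups of polynomial growth by Lee, Samei and Spronk \cite{LSS}.

\begin{lemma} \label{opalg}
The Banach algebra $A$ is isomorphic to a closed subalgebra of $\B(H)$ that contains the identity operator, for some separable Hilbert space $H$.
\end{lemma}

\begin{proof}
Define $u \colon S \to (0,1]$ by $u(1) = 1$ and
$$u(s) = W_k^{-1} \, 2^{-\sqrt{|s|}/(k^2+k)} \qquad (s \in S_k, \ k \in \N).$$
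By \eqref{choice} we have $\sum_s u(s) \leq 2$. We claim that
\begin{equation} \label{little}
\omega(st) \leq \max\{u(s), u(t)\} \, \omega(s)\omega(t) \qquad (s,t \in S, \ st \neq 0).
\end{equation}
This is clear if $s$ or $t$ is $1$. Otherwise, let one of the two elements have level $k$ and length $n$, and let the other have level $l$ and length $n'$. Label them so that either $k < l$, or else $k = l$ and $n \leq n'$. Then
$$\frac{\omega(st)}{\omega(s)\omega(t)} \leq W_k^{-1} 2^{\theta}, \qquad \text{where } \theta = \frac{\sqrt{n+n'} - \sqrt{n'}}{l} - \frac{\sqrt n}{k}.$$
If $k < l$, then $\theta \leq \sqrt n/(k+1) - \sqrt n/k$. If $k = l$ and $n \leq n'$, then $\sqrt{n+n'} - \sqrt{n'} \leq \sqrt n/2$, and so $\theta \leq -\sqrt n/(2k)$. In both cases $\theta \leq -\sqrt n/(k^2+k)$, which proves \eqref{little}.

For $s \in S$ and $x \in A$, set $\lambda_s(x) = \omega(s)x(s)$ and
$$L_s(x) = \frac{1}{\omega(s)} \sum_{t \,:\, u(t) \leq u(s)} x(t) \, st, \qquad R_s(x) = \frac{1}{\omega(s)} \sum_{t \,:\, u(t) < u(s)} x(t) \, ts.$$
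Then $\lambda_s$ is a functional of norm $1$, and by \eqref{little} the operators $L_s$ and $R_s$ on $A$ have norm at most $u(s)$. Moreover
\begin{equation} \label{split}
xy = \sum_{s \in S} \lambda_s(x) L_s(y) + \sum_{s \in S} R_s(x) \lambda_s(y) \qquad (x,y \in A).
\end{equation}
Give $A$ its maximal operator space structure, so that the completely bounded norm of each $\lambda_s$, $L_s$ and $R_s$ equals its norm. When \eqref{split} is applied to a product of matrices, each term is the product of a scalar matrix and a matrix over $A$, and has norm at most $u(s)\|(x_{ij})\|\|(y_{ij})\|$. Hence \eqref{cb} holds with $C = 4$.

It follows that there is a bounded representation $\pi$ of $A$ on a Hilbert space such that $\|\pi(\cdot)\|$ is equivalent to $\|\cdot\|_\omega$. The two norms remain equivalent when we restrict $\pi$ to the range of the idempotent $\pi(1)$. Since $A$ is separable, we may then restrict further to a separable invariant subspace without changing $\|\pi(\cdot)\|$.
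\end{proof}

To reduce the number of generators we use a standard fact about corners (compare \cite{LRS}), whose proof we include for convenience.

\begin{lemma} \label{corner}
Let $R$ be a unital algebra, and let $p \in R$ be an idempotent such that $pJp \neq \{0\}$ for every non-zero ideal $J$ of $R$. Then $R$ is left primitive if and only if $pRp$ is, and likewise for right primitivity.
\end{lemma}

\begin{proof}
By symmetry we need only treat the left-hand version. If $M$ is a faithful simple left $R$-module, then $p \cdot M$ is a faithful simple left $pRp$-module.

Conversely, let $L$ be a maximal left ideal of $pRp$ that contains no non-zero ideal. The left ideal $RL + R(1-p)$ of $R$ is proper, because its compression by $p$ is $L$. Let $L'$ be a maximal left ideal that contains it. Then $p \notin L'$, and so $L' \cap pRp = L$. If $J$ is an ideal of $R$ contained in $L'$, then $pJp$ is an ideal of $pRp$ contained in $L$. Hence $J = \{0\}$.
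\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
By Lemma \ref{opalg} we may regard $A$ as a closed unital subalgebra of $\B(H)$, with $H$ separable. Let $(a_n)_{n \geq 0}$ be a dense sequence in the set of contractions in $A$. On the Hilbert space $\ell^2(\N_0, H)$, let $V$ be the forward shift, and let $D$ be the diagonal operator with entries $a_0, a_1, \ldots$. Let $Q$ be the closed algebra generated by $V$, $V^*$ and $D$. It contains $1 = V^*V$ and the projection $P = 1 - VV^*$ onto the zeroth copy of $H$.

Polynomials in the three generators are band matrices with entries in $A$, and so every matrix entry of every element of $Q$ belongs to $A$. For $x \in Q$, the operator $P(V^*)^m x V^n P$ has the $(m,n)$ entry of $x$ in position $(0,0)$. Taking $x = D$, we see that $PQP \cong A$. Taking $x$ in a non-zero ideal $J$, we see that $PJP \neq \{0\}$. By Theorem \ref{A} and Lemma \ref{corner}, $Q$ is left primitive but not right primitive. A second application of Lemma \ref{corner} shows that the same is true of $M_3(Q)$.

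It remains to check that $M_3(Q)$ is the closed algebra $R$ generated by
$$U = \begin{pmatrix} 0&1&0 \\ 0&0&1 \\ 1&0&0 \end{pmatrix} \qquad \text{and} \qquad Y = \begin{pmatrix} V&0&0 \\ 0&3+V^*&0 \\ 0&0&6+D \end{pmatrix}.$$
Note that $1 = U^3 \in R$. The spectra of the diagonal entries of $Y$ lie in the disjoint closed discs of radius $1$ centred at $0$, $3$ and $6$. By Runge's theorem and the holomorphic functional calculus, $R$ contains the three diagonal matrix units. Since it contains $U$, it contains all nine matrix units. Hence it contains $V$, $V^*$ and $D$ in every position, and $R = M_3(Q)$.
\end{proof}

We finish by showing that the exponential factor is essential. Without it, division by $(1-z)^2$ already violates the estimate of Lemma \ref{div}, and this failure can be exploited at every level.

\begin{proof}[Proof of Theorem \ref{C}]
Left primitivity is Proposition \ref{left}. For right primitivity we use the space of complex Borel measures on the product space $X$. For $s \in S$ and a measure $\nu$, let $\nu \cdot s$ be the image under $s$ of the restriction of $\nu$ to the domain of $s$. This is a right action by contractions, so it gives a right $\ell^1(S, \omega_0)$-module.

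Choose integers $N_n \geq 2^{n+2}W_{n+1} \ (n \in \N)$. Let $f_n$, $g_n$ and $h$ be the functions on $\N_0$ given by the coefficients of the polynomials
$$\frac{z(1 + z + \cdots + z^{N_n-1})^2}{N_n}, \qquad \frac{z(1 - z^{N_n})^2}{N_n}, \qquad \text{and} \qquad 1 - (1-z)^2,$$
respectively. Then $f_n \geq 0$ and $h(0) = 0$, and we have
$$f_n(N_n) = 1, \qquad \|f_n\|_1 = N_n, \qquad \|g_n\|_1 = 4/N_n, \qquad \|h\|_1 = 3, \qquad f_n * h = f_n - g_n.$$
Let $\nu$ be the product of the probability measures $f_n/N_n \ (n \in \N)$.

Fix $k \in \N$. For $l \geq k$, define
$$d_l = \sum_{j \in \N_0^l} \Big( \prod_{n < k} f_n(j_n) \Big) \Big( \prod_{k \leq n < l} g_n(j_n) \Big) h(j_l) \; [(N_1, \ldots, N_{l-1}), j].$$
This element is supported on $S_l$. For $l > k$ we have
$$\|d_l\|_{\omega_0} = 3W_l \prod_{n<k} N_n \prod_{k \leq n < l} \frac{4}{N_n} \leq 3 \cdot 2^{1-l} \prod_{n<k} N_n ,$$
and so $c_k = \sum_{l \geq k} d_l$ belongs to $I_k$.

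Let $\nu_l$ be the measure obtained from $\nu$ by replacing the factor $f_n/N_n$ by $g_n/N_n$ for $k \leq n < l$. The cylinder determined by $(N_1, \ldots, N_{l-1})$ has $\nu$-measure $1/(N_1 \cdots N_{l-1})$. It follows that $\nu \cdot d_l$ is obtained from $\nu_l$ by replacing its $l$th factor by $(f_l * h)/N_l$. In other words,
$$\nu \cdot d_l = \nu_l - \nu_{l+1}.$$
Since $\nu_k = \nu$ and $\|\nu_l\| = \prod_{k \leq n < l} 4/N_n^2 \to 0$, summing over $l$ gives $\nu \cdot c_k = \nu$. As $k$ was arbitrary, Lemma \ref{test} shows that $\ell^1(S, \omega_0)$ is right primitive.
\end{proof}

\textit{Remark.}
The asymmetry also appears in Beurling algebras on groups. Let $\F_\infty$ be the free group on generators $t_1, t_2, \ldots$, and let $\beta(t) = 2^{|t|}$, where $|t|$ denotes word length. Take a dense sequence $(x_n)$ in the ball of radius $1/2$ in $A$. The elements $1 + x_n$ and their inverses have norm at most $2$, so $t_n \mapsto 1 + x_n$ extends to a contractive homomorphism $\ell^1(\F_\infty, \beta) \to A$. It is surjective, because each $x_n$ is the image of an element of norm $3$. Its kernel is therefore a left primitive ideal that is not right primitive. Equivalently, the involution of the Banach $*$-algebra $\ell^1(\F_\infty, \beta)$ does not preserve the set of left primitive ideals.

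\end{document}
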